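\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\lk{\operatorname{lk}}
\newcommand\B{\mathbf{B}}
\newcommand\Sn{\mathbf{S}_n}
\newcommand\x{\mathbf{x}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}

\begin{document}
\title[Embeddability criteria for braid groups on complexes]{A short proof of the embeddability criteria for braid groups on complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An and Park showed that a finite connected simplicial complex other than $S^2$ and $\mathbb{R}P^2$ embeds into a circle, a surface or the plane exactly when its braid groups are abelian, are torsion-free or have torsion-free abelianizations, respectively.

We give a short proof of this theorem. It needs no presentation of these groups, no decomposition into 3-connected pieces and no earlier result on graph braid groups. The main step is Alexander duality in the symmetric square of the plane.
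\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $B_n(X)$ be the \emph{unordered configuration space} of a space $X$, that is, the space of its $n$-element subsets. The \emph{$n$-braid group} of $X$ is $\B_n(X)=\pi_1(B_n(X))$, and following the points along a loop gives the \emph{induced permutation} $\rho:\B_n(X)\to\Sn$.

The disk gives Artin's braid groups, and the basic facts for surfaces go back to Fadell and Neuwirth \cite{FN}. Graphs were taken up much later. Ghrist \cite{Gh} showed that their braid groups are torsion-free, and Farley and Sabalka \cite{FS} found presentations by discrete Morse theory. With the same tool, Kim, Ko and Park \cite{KKP} and Ko and Park \cite{KP} proved that for $n\ge2$ the group $H_1(\B_n(\Gamma))$ has torsion exactly when the graph $\Gamma$ is nonplanar.

An and Park extended these results to all complexes. We state their theorem \cite[Theorem~1.2]{AP} with explicit ranges for $n$.

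\begin{thm}\label{thm:emb}
Let $X$ be a finite connected simplicial complex of positive dimension, homeomorphic to neither $S^2$ nor $\mathbb{R}P^2$.
\begin{enumerate}
\item If $X$ embeds into a circle, then $\B_n(X)$ is abelian for all $n\ge1$. Otherwise it is nonabelian for all $n\ge3$.
\item If $X$ embeds into a surface, then $\B_n(X)$ is torsion-free for all $n\ge1$. Otherwise it contains $\Sn$ for all $n\ge1$.
\item If $X$ embeds into the plane, then $H_1(\B_n(X))$ is torsion-free for all $n\ge1$. Otherwise it has an element of order $2$ for all $n\ge2$.
\end{enumerate}
\end{thm}

The difficult assertion is the first half of (3). In \cite{AP} the complex is replaced by a so-called simple one and cut into elementary pieces. Two combination theorems, one of them proved with complexes of groups, yield a presentation of $\B_n(X)$. Its abelianization is then followed through 1-cuts, 2-cuts and 3-connected pieces, with the help of several lemmas from \cite{KP}. For graphs there are later proofs by Harrison, Keating, Robbins and Sawicki \cite{HKRS} and by An, Drummond-Cole and Knudsen \cite{ADK}. These determine the whole group, and they also pass through 3-connected pieces.

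We do not compute the group, and aim only at its torsion. If $X\subset\C$, then $B_2(X)$ lies in the symmetric square of $\C$, which is $\mathbb{R}^4$. Alexander duality reduces the case $n=2$ to the first homology of a complete graph with some triangles filled in, and this is visibly free. The passage from two points to $n$ points uses a transfer map and one decomposition of $B_n(X)$, according to the point nearest to a given point of $X$. The same decomposition proves (2).

The duality argument is, to our knowledge, new. Its closest relative is a theorem of Barnett and Farber \cite[Theorem~6.1]{BF}, who used an intersection form to show that pairs of disjoint faces index a basis for $H_2$ of the ordered two-point configuration space of a planar graph. The other ingredients adapt known ideas, and we prove them in the form we need. Graphs of groups are used for (2) already in \cite{AP}, and An \cite{An} has a graph-of-spaces decomposition at a point of a complex. For graphs, our exact sequence \eqref{eq:les} is the vertex explosion sequence of \cite{ADK}. Tripod classes as generators, the relation between them in a theta graph, and the resulting 2-torsion appear in \cite{HKRS,ADK}. That the number of points is irrelevant for 2-connected graphs is due to \cite{KP}; see also \cite{HKRS}.

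Section~\ref{sec:braid} collects the classical facts we quote, proves (1), and describes the decomposition. Section~\ref{sec:tripod} is about tripod classes, and Section~\ref{sec:two} contains the duality argument. Parts (2) and (3) are deduced in Section~\ref{sec:app}.

\section{Braid groups on complexes}\label{sec:braid}

All \emph{complexes} below are finite, connected, simplicial and of positive dimension. We say that $X$ \emph{contains} $Y$ if a subcomplex of some subdivision of $X$ is homeomorphic to $Y$. The \emph{tripod} $T_3$ is the cone on three points, and $S_0$ is a disk with a segment attached at its center. Surfaces may have boundary. Homology has integer coefficients, so $H_1(\B_n(X))=H_1(B_n(X))$.

A \emph{punctured complex} $Z$ is a union of components of the complement of a finite, possibly empty, set in a complex. For $v\in Z$ we put $Z_v=Z\setminus\{v\}$. The space $B_0(Z)$ is a point.

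If $Z$ is connected, then so is $B_n(Z)$, since any two configurations lie on a common tree and can be pushed, point by point, into one of its leaf edges. If $Z$ has components $Z_1,\dots,Z_m$, then the components of $B_n(Z)$ are the products $\prod_i B_{n_i}(Z_i)$ with $\sum_i n_i=n$. Hence $\bigoplus_nH_0(B_n(Z))=\Z[t_1,\dots,t_m]$, and the K\"unneth formula gives the following.
\begin{itemize}
\item[(K)] $H_1(B_n(Z))$ is generated by loops in which some of the points move in one component $Z_i$ and the others rest outside $Z_i$.
\end{itemize}

The pairs $\x'\subset\x$ with $\#\x'=k$ and $\#\x=n$ form a finite covering of $B_n(Z)$. Its transfer, followed by the projection to $\x'$, is a homomorphism
\[\tau_k:H_1(B_n(Z))\to H_1(B_k(Z)).\]
For example, $\tau_1$ sends a braid to the sum of its strands in $H_1(Z)$.

Besides textbook algebraic topology, we quote the following classical results.

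\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item \cite{FN} The braid groups of a connected surface other than $S^2$ and $\mathbb{R}P^2$, compact or not, are torsion-free.
\item \cite{Bir} The kernel of $\rho:\B_n(D^2)\to\Sn$ is normally generated by the square $\sigma_1^2$ of a half twist.
\item \cite{HJ} A complex containing none of $K_5$, $K_{3,3}$ and $S_0$ embeds into $S^2$. \textup{(}See \cite[\S1]{Mel} for this form of the statement.\textup{)}
\item \cite[Chapter~10]{Moi} A complex that embeds into the plane is homeomorphic to a rectilinear polyhedron in the plane.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:emb}~(1)]
If $X$ embeds into a circle, it is an interval or a circle, and $\B_n(X)$ is trivial or $\Z$. Otherwise $X$ contains $T_3$. Put $n$ points on the first leg, numbered from the center. Move the first $i$ of them into the second leg and the $(i+1)$-st into the third. Bring back the $i$-th, then the $(i+1)$-st, then the rest. This braid induces the transposition $(i,i+1)$, so $\rho$ maps $\B_n(X)$ onto $\Sn$.
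\end{proof}

Call a point $v$ \emph{thin} if every component of its link $\lk(v)$ is contractible.

\begin{lem}\label{lem:link}
A complex $X$ embeds into a surface if and only if it does not contain $S_0$. In that case every link is a circle or a disjoint union of points and arcs. In particular, every point with disconnected link is thin.
\end{lem}
\begin{proof}
By invariance of domain, $S_0$ embeds into no surface. Suppose $X$ does not contain $S_0$. Then $\dim X\le2$, no edge lies in three triangles, and a link containing a circle contains nothing else. So the links are as stated.

Remove small open cones around the vertices with disconnected links. What remains is a disjoint union of arcs and compact surfaces. Thicken the arcs to bands. For each removed vertex $v$, attach a disk along the disjoint boundary arcs coming from $\lk(v)$. This disk contains a cone on $\lk(v)$, so the resulting surface contains $X$.
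\end{proof}

\subsection{Appending a point}
Let $v$ be a point of a punctured complex $Z$. Choose a small compact cone neighborhood $v*L$ with $L=\lk(v)$, and write its points as $\lambda\ell$ with $0\le\lambda\le1$ and $\ell\in L$. Let $r:Z\to[0,1]$ be $\lambda$ on the cone and $1$ elsewhere. For $\x\in B_{n-1}(Z_v)$, let $r(\x)>0$ be the minimum of $r$ on $\x$, with $r(\emptyset)=1$. For $\ell\in L$ define
\[s_\ell:B_{n-1}(Z_v)\to B_n(Z_v),\qquad s_\ell(\x)=\x\cup\{\tfrac12r(\x)\ell\}.\]
Up to homotopy, $\frac12r(\x)$ may be replaced by any continuous function with values in $(0,r(\x))$. We write $s_\ell$ for the induced maps on homology as well.

\begin{lem}\label{lem:append}
The maps $s_\ell$ commute with each other up to homotopy, and they are injective on fundamental groups at every basepoint.
\end{lem}
\begin{proof}
For $\ell\ne\ell'$, the two points added by $s_\ell s_{\ell'}$ lie on different rays, and they can be slid along these to the positions given by $s_{\ell'}s_\ell$. Injectivity is proved as in \cite[\S2]{AP}. The map $s_\ell$ lifts to the covering of $B_n(Z_v)$ by configurations with one marked point, and forgetting the marked point is a left inverse of the lift.
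\end{proof}

\subsection{Deleting a point}

\begin{prop}\label{prop:cylinder}
For $n\ge1$, the space $B_n(Z)$ is homotopy equivalent to the double mapping cylinder of
\[B_{n-1}(Z_v)\longleftarrow L\times B_{n-1}(Z_v)\longrightarrow B_n(Z_v),\]
where the maps send $(\ell,\x)$ to $\x$ and to $s_\ell(\x)$.
\end{prop}
\begin{proof}
Let $V\subset B_n(Z)$ consist of the configurations on which the minimum of $r$ is less than $1$ and is attained only once. The open sets $V$ and $B_n(Z_v)$ cover $B_n(Z)$. The formula $(\lambda\ell,\x)\mapsto\x\cup\{\lambda r(\x)\ell\}$, for $0\le\lambda<1$, identifies $V$ with the product of the open cone on $L$ and $B_{n-1}(Z_v)$. The intersection $V\cap B_n(Z_v)$ is the part where $\lambda>0$, and it deformation retracts onto the part where $\lambda=\frac12$.
\end{proof}

Suppose now that $v$ is thin. Let $W=\widetilde H_0(L)$, the free abelian group spanned by the differences $\ell'-\ell$ of components of $L$. By excision,
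\[H_k(B_n(Z),B_n(Z_v))=H_k\big((v*L,L)\times B_{n-1}(Z_v)\big)=W\otimes H_{k-1}(B_{n-1}(Z_v)).\]
So the homology sequence of the pair reads
\begin{multline}\label{eq:les}
W\otimes H_1(B_{n-1}(Z_v))\xrightarrow{\ s\ }H_1(B_n(Z_v))\longrightarrow H_1(B_n(Z))\\
\xrightarrow{\ \delta\ }W\otimes H_0(B_{n-1}(Z_v))\xrightarrow{\ s\ }H_0(B_n(Z_v)),
\end{multline}
where $s((\ell'-\ell)\otimes z)=s_{\ell'}z-s_\ell z$. The map $\delta$ records passages through $v$. A point going from the ray of $\ell$ to the ray of $\ell'$, while the others rest at $\x$, contributes $(\ell'-\ell)\otimes[\x]$.

\begin{cor}\label{cor:N}
Let $v$ be thin, and let $N_n(Z,v)\subset H_1(B_n(Z))$ be the image of $H_1(B_n(Z_v))$.
\begin{enumerate}
\item $N_n(Z,v)$ contains all the torsion of $H_1(B_n(Z))$.
\item $N_n(Z,v)$ is the quotient of $H_1(B_n(Z_v))$ by the relations $s_\ell z=s_{\ell'}z$, for $\ell,\ell'\in L$ and $z\in H_1(B_{n-1}(Z_v))$.
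\item All the $s_\ell$ induce one and the same map $t:N_{n-1}(Z,v)\to N_n(Z,v)$.
\end{enumerate}
\end{cor}
\begin{proof}
The first two statements follow from \eqref{eq:les}, as the target of $\delta$ is free. The third follows from the second, because the $s_\ell$ commute.
\end{proof}

\section{Tripod classes}\label{sec:tripod}

Let $Y\subset Z$ be a piecewise linear tripod with center $c$ and ordered ends $a_1,a_2,a_3$, and let $\x\in B_{n-2}(Z\setminus Y)$. Keep $\x$ at rest and let two more points run through
\[\{a_1,a_2\}\to\{a_1,a_3\}\to\{a_2,a_3\}\to\{a_1,a_2\},\]
each step moving a single point through $c$. This loop exchanges the two points. Its homology class is the \emph{tripod class}
\[y(Y,\x)=\sum_{i\ne j}\varepsilon_{ij}\,[c,a_i]\times a_j\times\x\ \in H_1(B_n(Z)),\]
where $\varepsilon_{12}=\varepsilon_{23}=\varepsilon_{31}=1$ and $\varepsilon_{ji}=-\varepsilon_{ij}$. It changes sign when two legs are interchanged, and it does not change when $Y$ is shrunk toward $c$.

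\begin{lem}\label{lem:tripod}\leavevmode
\begin{enumerate}
\item $\tau_2(y(Y,\x))=y(Y,\emptyset)$.
\item If $Z_c$ is connected, then $y(Y,\x)$ does not depend on $\x$.
\item Let $Y$ and $Y'$ be tripods that meet exactly in their common ends $a_1,a_2,a_3$, so that $Y\cup Y'$ is a theta graph. If $\x$ avoids both, then $y(Y,\x)=-y(Y',\x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The pair of moving points contributes $y(Y,\emptyset)$. The pairs with exactly one resting point $p$ trace a loop in the contractible space $Y\times\{p\}$, and the other pairs do not move.

(2) Join two choices of $\x$ by a path in $B_{n-2}(Z_c)$, and shrink $Y$ until it misses this path.

(3) Let $c'$ be the center of $Y'$, and consider the 2-chain $\sum_{i\ne j}\varepsilon_{ij}\,[c,a_i]\times[c',a_j]\times\x$ in $B_n(Z)$. In its boundary the terms with a point resting at $c$ or $c'$ cancel, because the rows and columns of $(\varepsilon_{ij})$ sum to zero. The remaining terms are $-y(Y',\x)-y(Y,\x)$.
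\end{proof}

\begin{prop}\label{prop:generate}
Let $X$ be a complex. Every $z\in H_1(B_n(X))$ with $\tau_1(z)=0$ is a sum of tripod classes.
\end{prop}
\begin{proof}
We first reduce to graphs. Represent $z$ by a loop. Its points stay a definite distance apart, so a small homotopy pushes all the strands into the 1-skeleton $\Gamma$ of a fine subdivision of $X$. This gives a class $z'\in H_1(B_n(\Gamma))$ for which $\tau_1(z')$ is a sum of boundaries of oriented triangles. For each of these triangles, subtract from $z'$ a loop in which one point runs around the triangle and the others rest outside it. These loops are null-homotopic in $B_n(X)$. So $z$ comes from a class in $H_1(B_n(\Gamma))$ killed by $\tau_1$.

It remains to prove the statement, for all $n$, when $X$ is replaced by a connected punctured graph $Z$. We use induction on the first Betti number of $Z$, and for trees on the number of branch points. If $Z$ is an interval, then $B_n(Z)$ is contractible.

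Suppose $Z$ has a cycle, and let $v$ be an interior point of an edge on it. Then $Z_v$ is connected, and $\delta(z)\in\Z$ is the net number of passages through $v$. This number is zero because $\tau_1(z)=0$. By \eqref{eq:les}, $z$ comes from $H_1(B_n(Z_v))$. Since $H_1(Z_v)\to H_1(Z)$ is injective, any preimage is again killed by $\tau_1$, and induction applies.

Suppose $Z$ is a tree with a branch point $v$, and let $L=\{\ell_1,\dots,\ell_k\}$. Then $Z_v$ has $k$ components, and $\bigoplus_nH_0(B_n(Z_v))=\Z[t_1,\dots,t_k]$. The group $W$ has the basis $w_i=\ell_i-\ell_1$, $2\le i\le k$, and the last map in \eqref{eq:les} sends $w_i\otimes f$ to $(t_i-t_1)f$. The elements $t_i-t_1$ form a regular sequence. Hence the kernel of this map is spanned by the Koszul relations
\[w_i\otimes(t_j-t_1)f-w_j\otimes(t_i-t_1)f,\]
where $f$ is a monomial of degree $n-2$. Such a relation is $\delta(y(Y,\x))$, where $Y$ is a small tripod at $v$ with legs toward $\ell_1,\ell_i,\ell_j$, and $[\x]=f$. So after subtracting tripod classes, $z$ comes from $H_1(B_n(Z_v))$. The components of $Z_v$ are trees with fewer branch points, and (K) and induction finish the proof.
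\end{proof}

\section{Two points on a planar complex}\label{sec:two}

\begin{prop}\label{prop:two}
If a complex $X$ embeds into the plane, then $H_1(B_2(X))$ is torsion-free.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:classical}~(4) we may take $X$ to be a polyhedron in $\C$. Identify the space of all unordered pairs $\{x,y\}$ in $\C$, with $x=y$ allowed, with $\C^2$ by means of $q(x,y)=(x+y,xy)$. For $\epsilon>0$ let
\[D=\big\{\{x,y\}: x,y\in X,\ |x-y|\ge\epsilon\big\},\qquad\Omega=\C^2\setminus D.\]
Every compact subset of $B_2(X)$ lies in $D$ for small $\epsilon$, so it suffices to show that each $H_1(D)$ is torsion-free. The set $D$ is compact and semialgebraic, hence triangulable. So the torsion of $H_1(D)$ is isomorphic to that of $H^2(D)$, and $H^2(D)\cong H_1(\Omega)$ by Alexander duality. We show that $H_1(\Omega)$ is free.

Let $U_1,\dots,U_m$ be the components of $\C\setminus X$. Then $\Omega$ is covered by the open sets
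\[A_0=\big\{\{x,y\}:|x-y|<\epsilon\big\},\qquad A_i=q(U_i\times\C)\quad(1\le i\le m).\]
The set $A_0$ is contractible by scaling. For $1\le i<j$ we have $A_i\cap A_j=q(U_i\times U_j)$, while $A_0\cap A_i$ is the image of $\{(x,y):x\in U_i,\ |x-y|<\epsilon\}$. Thus all members of the cover and all their pairwise intersections are nonempty and connected. The Mayer--Vietoris spectral sequence of such a cover gives an exact sequence
\[\bigoplus_{i=0}^mH_1(A_i)\longrightarrow H_1(\Omega)\longrightarrow H_1(\mathcal N)\longrightarrow0,\]
where $\mathcal N$ is the nerve.

The first map is zero. Indeed, a loop in $A_i$, $i\ge1$, can be pushed off the complex curve $\{x=y\}$ and cut into finitely many paths that lift to $U_i\times\C$. At a cut point, the two lifts either agree or are $(x,y)$ and $(y,x)$ with $x,y\in U_i$. In the latter case, connect them by a path from $(x,y)$ to $(x,x)$ in $U_i\times U_i$, followed by its reverse with the coordinates interchanged. The image of this connection under $q$ retraces itself. So our loop is homotopic to the image of a loop in $U_i\times\C$. That loop can be moved onto the diagonal of $U_i\times U_i$, which $q$ maps into the contractible set $A_0$.

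Hence $H_1(\Omega)\cong H_1(\mathcal N)$. The 1-skeleton of $\mathcal N$ is the complete graph on $\{0,\dots,m\}$, whose first homology has as a basis the cycles $0ij$ with $1\le i<j\le m$. Two points cannot meet three different components of $\C\setminus X$, so every 2-simplex of $\mathcal N$ has the form $0ij$. Thus $H_1(\mathcal N)$ arises from a free abelian group by killing part of a basis, and it is free.
\end{proof}

\section{Applications -- Embeddabilities}\label{sec:app}

\subsection{Surface embeddability}

\begin{proof}[Proof of Theorem~\ref{thm:emb}~(2)]
Suppose $X$ embeds into no surface. Then it contains $S_0$ by Lemma~\ref{lem:link}. In the disk $D^2$ of $S_0$, represent $\sigma_1^2$ by a loop in which one point rests at the center, a second runs on a small circle around it, and the others rest outside this circle. After the first point is lifted along the segment, the circle can be contracted. By Theorem~\ref{thm:classical}~(2), the map $\B_n(D^2)\to\B_n(X)$ therefore factors through a homomorphism $\Sn\to\B_n(X)$. This is a section of $\rho$, so it is injective.

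Suppose $X$ embeds into a surface, and let $F$ be the set of vertices with disconnected links. By Lemma~\ref{lem:link} these are thin, and the components of $X\setminus F$ are manifolds of dimension $1$ or $2$. A component that is a closed manifold would be all of $X$, so none is $S^2$ or $\mathbb{R}P^2$. By Theorem~\ref{thm:classical}~(1), all components of all the spaces $B_n(X\setminus F)$ have torsion-free fundamental groups.

Put the points of $F$ back one at a time. At each step, Proposition~\ref{prop:cylinder} exhibits $B_n(Z)$ as a graph of spaces whose vertex spaces are the components of $B_{n-1}(Z_v)$ and $B_n(Z_v)$. The edge groups inject into the vertex groups, by thinness and Lemma~\ref{lem:append}. In the fundamental group of a graph of groups, an element of finite order is conjugate into a vertex group \cite[Chapter~I]{Ser}. So torsion-freeness persists at each step.
\end{proof}

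\subsection{The first homology groups}
We treat the two halves of Theorem~\ref{thm:emb}~(3) separately.

\subsubsection{Nonplanar complexes}

\begin{prop}\label{prop:nonplanar}
Let $X\not\cong S^2$ be a nonplanar complex and $n\ge2$. Then $H_1(B_n(X))$ has an element of order $2$.
\end{prop}
\begin{proof}
The sign of $\rho$ is a homomorphism $H_1(B_n(X))\to\Z_2$, so it suffices to find a class $y$ of odd sign with $2y=0$. By Theorem~\ref{thm:classical}~(3), $X$ contains $S_0$, $K_{3,3}$ or $K_5$. In the first case, take a transposition in the subgroup $\Sn\subset\B_n(X)$ constructed above.

In the other two cases we work in $H_1(B_n(K))$, where $K$ is $K_{3,3}$ or $K_5$. No point disconnects $K$. By Lemma~\ref{lem:tripod}~(2), there is a well-defined tripod class $y_u(a,b,c)$ with center a vertex $u$ and legs heading for its neighbors $a,b,c$. It has odd sign. Every theta subgraph of $K$ leaves room for the resting points, so Lemma~\ref{lem:tripod}~(3) applies to it.

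Let $K_{3,3}$ have the parts $\{1,2,3\}$ and $\{a,b,c\}$. Any two of $1,2,3$ are the branch points of a theta graph through $a,b,c$. Hence
\[y_1(a,b,c)=-y_2(a,b,c)=y_3(a,b,c)=-y_1(a,b,c).\]

Let $u,v,a,b,b'$ be the vertices of $K_5$ in any order. The paths $uv$ and $uav$ form a theta graph with $ubv$, and another one with $ubb'v$. Hence
\[y_v(u,a,b)=-y_u(v,a,b)=y_v(u,a,b').\]
By cyclic symmetry, any one leg at $v$ may thus be replaced by the unused edge. Numbering the vertices, we get
\[y_5(1,2,3)=y_5(1,2,4)=y_5(1,3,4)=y_5(1,3,2)=-y_5(1,2,3).\qedhere\]
\end{proof}

\subsubsection{Planar complexes}
A \emph{1-cut} of $X$ is a vertex $v$ such that $X_v$ is disconnected.

\begin{lem}\label{lem:cut}
Let $v$ be a thin 1-cut of $X$, let $Z_1,\dots,Z_m$ be the components of $X_v$, and put $X_i=Z_i\cup\{v\}$. Then the inclusions induce an isomorphism
\[\bigoplus_{i=1}^mN_n(X_i,v)\longrightarrow N_n(X,v).\]
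\end{lem}
\begin{proof}
Choose $\ell_i\in L\cap Z_i$. By (K), the group $H_1(B_n(X_v))$ is generated by classes obtained from some $z\in H_1(B_k(Z_i))$ by applying $n-k$ of the maps $s_{\ell_j}$, $j\ne i$. By Corollary~\ref{cor:N}~(3), such a class has the same image in $N_n(X,v)$ as $s_{\ell_i}^{n-k}z\in H_1(B_n(Z_i))$. This proves surjectivity.

Let $p_i:B_n(X_v)\to B_n(Z_i)$ delete the points outside $Z_i$ and then apply $s_{\ell_i}$ once for each deleted point. By Lemma~\ref{lem:append}, $p_is_\ell$ is homotopic to $s_\ell p_i$ if $\ell\in Z_i$, and to $s_{\ell_i}p_i$ otherwise. By Corollary~\ref{cor:N}~(2), $p_i$ therefore induces a map $N_n(X,v)\to N_n(X_i,v)$. Since $p_i$ is the identity on $B_n(Z_i)$ and is constant on $B_n(Z_j)$ for $j\ne i$, these maps together form a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:emb}~(3)]
The second half is Proposition~\ref{prop:nonplanar}. For the first, let $X\subset\C$. Alexander duality gives $H^2(X)=0$, so $H_1(X)$ is torsion-free. This settles $n=1$. For $n\ge2$ we use induction on the number of simplices of $X$. Let $z\in H_1(B_n(X))$ be a torsion class.

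Suppose $X$ has a 1-cut $v$. It is thin by Lemma~\ref{lem:link}, so $z\in N_n(X,v)$ by Corollary~\ref{cor:N}~(1). Each group $N_n(X_i,v)\subset H_1(B_n(X_i))$ is torsion-free by induction. Hence $z=0$ by Lemma~\ref{lem:cut}.

Suppose $X$ has no 1-cut. Since $H_1(X)$ is torsion-free, $\tau_1(z)=0$, and Proposition~\ref{prop:generate} gives
\[z=\sum_jy(Y_j,\x_j).\]
The center of $Y_j$ either is a vertex or has connected link, so it does not disconnect $X$. By Lemma~\ref{lem:tripod}~(2), the classes $y(Y_j,\x_j)$ do not depend on the resting points $\x_j$.

The frontier of $X$ in $\C$ is infinite. Its points do not have circles as links, so they are thin. Choose such a point $v$ that is not the center of any $Y_j$, and shrink the tripods until they miss a cone neighborhood of $v$. By Lemma~\ref{lem:tripod}~(1),
\[\tau_2(z)=\sum_jy(Y_j,\emptyset)\in N_2(X,v).\]
On these classes, the map $t^{n-2}$ of Corollary~\ref{cor:N}~(3) adds a fixed configuration $\x$ of $n-2$ points near $v$. Therefore
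\[t^{n-2}(\tau_2(z))=\sum_jy(Y_j,\x)=z.\]
But $\tau_2(z)$ is a torsion class in $H_1(B_2(X))$, so it vanishes by Proposition~\ref{prop:two}. Hence $z=0$.
\end{proof}

\end{document}
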